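\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Fp}{\mathbb F_p}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\var}{\operatorname{var}}

\begin{document}

\title[A limit variety of Lie algebras]{An explicit limit variety of Lie algebras in odd characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over an arbitrary field $K$ of odd characteristic $p$ we write down a Lie algebra
$L_*=L\otimes C$ that generates a limit variety: the identities of $L_*$ have no
finite basis, but those of each proper subvariety do. Here $L$ is built from
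polynomial one-forms of degree at most $p$, and $C$ is a commutative algebra with
square-zero generators. An explicit limit variety of Lie algebras was previously
known only in characteristic two. Every additional identity bounds the degree of
the nonzero $p$-fold brackets of commutators, and such a bound implies the Specht
property. Non-finite basability is detected by a permutation-invariant functional
on multilinear identities. The same Specht criterion, applied to a one-parameter
family of algebras of dimension $3p+1$, shows that there are at least
$\max(|K|,\aleph_0)$ limit varieties of Lie algebras over $K$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}
Fix a field $K$. A variety of Lie algebras over $K$ is \emph{finitely based} if finitely many identities define it, and \emph{Specht} if it and all its subvarieties are finitely based. A \emph{limit variety} is one that is minimal among the varieties with no finite basis.

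The intersection of a chain of non-finitely based varieties is again non-finitely based, since a finite basis of the intersection would already hold in one member of the chain. By Zorn's lemma, a variety therefore fails to be Specht exactly when it contains a limit variety. This gives no description of any limit variety, and it does not say how many there are.

Non-finitely based varieties of Lie algebras were found by Vaughan-Lee in characteristic two \cite{VL} and by Drensky in every positive characteristic \cite{D74}. Limit varieties thus exist in all these characteristics. Yet the recent survey \cite{D26} records only one explicit example, due to Volichenko, and it lies in characteristic two. We know of no earlier example in odd characteristic, and of no earlier proof that a fixed field admits infinitely many. For groups, an explicit limit variety has now been given by Gao and Zhou \cite{GZ}, and examples of exponent $p^2$ by Gao and Ren \cite{GR}.

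This paper answers both questions for Lie algebras over every field $K$ of odd characteristic $p$, finite or infinite. We construct a limit variety $\U$ from an explicit generating algebra, and we prove that there are at least $\max(|K|,\aleph_0)$ limit varieties over $K$. The full statement is Theorem~\ref{main}, in the last section.

We follow the plan of Gao and Zhou \cite{GZ}. One chooses a generating object so rigid that every new identity implies a member of one fixed sequence. One then places the subvarieties cut out by that sequence in finitely based varieties with the ascending chain condition. Our sequence is
\begin{equation}\label{cut}
b_r=\bigl[[x_1,x_1',y_1,\ldots,y_r],[x_2,x_2'],\ldots,[x_p,x_p']\bigr],\qquad r\ge0.
\end{equation}
The chain condition rests on the method of Higman \cite{Higman} and Cohen \cite{Cohen}. Brackets of fewer than $p$ commutators are handled by interpolation and averaging, which we adapt from \cite[Section 2]{GR}; finite basis theorems for Lie algebras in this range go back to Krasilnikov \cite{K92}. The simple $S_p$-module of dimension $p-2$ that underlies our top layer also occurs in \cite{GR}. The new steps are the choice of the algebra, the invariant functional that proves non-finite basability, and the identities that separate an infinite family of varieties. We prove all the results we need on identities, and quote only Higman's lemma and standard algebra.

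The algebra is defined in Section~\ref{sec:construction}, and the Specht criterion is proved in Section~\ref{sec:ambient}. Section~\ref{sec:cofinal} deals with the proper subvarieties of $\U$, and Section~\ref{sec:nonfinite} with $\U$ itself. The infinite family occupies Section~\ref{sec:family}. Section~\ref{sec:mainproof} assembles these results.

\section{The algebra and its multilinear identities}\label{sec:construction}
From now on $K$ has characteristic $p>2$. Brackets are left-normed. For a Lie algebra $F$ put $I_1(F)=[F,F]$ and $I_{j+1}(F)=[I_j(F),I_1(F)]$.

Let $P=K[\xi_1,\xi_2,\ldots]$, let $P_j$ be its homogeneous component of degree $j$, and put $U=P_1$. Let $\Omega_j$ be the space of one-forms $\sum g_i\,d\xi_i$ with $g_i\in P_{j-1}$. On $U\oplus\Omega_2\oplus\cdots\oplus\Omega_p$ define
\begin{equation}\label{bracket}
[u,v]=v\,du-u\,dv,\qquad [\omega,u]=-[u,\omega]=u\omega,\qquad [\omega,\omega']=0,
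\end{equation}
where $u,v\in U$, the symbols $\omega,\omega'$ denote forms, and forms of degree greater than $p$ are replaced by zero.

\begin{lemma}\label{algebra}
Formula \eqref{bracket} defines a graded Lie algebra, in which
\begin{equation}\label{leftnormed}
[u_1,\ldots,u_k]=u_3\cdots u_k\,(u_2\,du_1-u_1\,du_2)\qquad(u_i\in U,\ 2\le k\le p).
\end{equation}
Let $\widetilde N=\widetilde N_1\oplus\cdots\oplus\widetilde N_p$ be the subalgebra generated by $U$. Form $\widetilde L=Ka\oplus\widetilde N$ with $[z,a]=jz$ for $z\in\widetilde N_j$. Then $Z=\widetilde N_p\cap dP_p$ is a central ideal of $\widetilde L$. Every linear map $U\to U$ extends to an endomorphism of $\widetilde L$ that fixes $a$ and preserves $Z$.
\end{lemma}
\begin{proof}
For three elements of $U$ the Jacobi identity reads
\[
w(v\,du-u\,dv)+u(w\,dv-v\,dw)+v(u\,dw-w\,du)=0.
\]
For one form and two elements of $U$ it reads $uv\omega-vu\omega=0$. In the other cases every term vanishes. Multiplication by the degree is a derivation, and it kills $\widetilde N_p$. Hence $\widetilde N_p$ is central in $\widetilde L$. A linear substitution of the variables commutes with $d$, which gives the last assertion.
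\end{proof}

Put $L=\widetilde L/Z$ and $N=\widetilde N/Z$. Let $C$ be the commutative associative algebra without unity on generators $c_1,c_2,\ldots$, with defining relations $c_i^2=0$. Our algebra and its variety are
\begin{equation}\label{star}
L_*=L\otimes_K C,\qquad \U=\var(L_*).
\end{equation}

Let $g$ be a multihomogeneous Lie polynomial of degree $d_i$ in $x_i$. Its \emph{complete linearization} $g^\sharp$ is obtained by replacing each $x_i$ by $x_{i1}+\cdots+x_{id_i}$ and taking the multilinear component. We shall use the following expansion rule. If each argument of $g$ is written as a sum, then the value of $g$ is a sum of values of $g^\sharp$ at distinct summands, together with terms in which some summand occurs twice.

\begin{lemma}\label{linear}
A Lie polynomial is an identity of $L_*$ if and only if $g^\sharp$ is an identity of $L$ for each of its multihomogeneous components $g$. Every proper subvariety of $\U$ satisfies a multilinear identity that fails in $L$.
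\end{lemma}
\begin{proof}
An element of $L_*$ is a sum of tensors $l\otimes c$ in which $c$ is a monomial, so that $c^2=0$. By the expansion rule, $g$ vanishes on $L_*$ whenever $g^\sharp$ vanishes on $L$. Conversely, let $f$ be an identity of $L_*$ with a component $g$ of multidegree $(d_i)$. Substitute $x_i=\sum_{j\le d_i}l_{ij}\otimes c_{ij}$, with distinct generators $c_{ij}$ of $C$. The coefficient of $\prod c_{ij}$ in the value of $f$ is $g^\sharp(l_{ij})$, which must therefore vanish.

Now let $f$ hold in a subvariety of $\U$ but not in $\U$. By the first assertion we may delete every component of $f$ whose complete linearization holds in $L$. Choose a remaining component $g$ of largest total degree, with multidegree $(d_i)$. The polynomial
\[
\sum_{J_i\subseteq\{1,\ldots,d_i\}}(-1)^{\sum_i(d_i-|J_i|)}
f\Bigl(\sum_{j\in J_1}x_{1j},\sum_{j\in J_2}x_{2j},\ldots\Bigr)
\]
is a consequence of $f$. It retains exactly the terms that involve every $x_{ij}$. By the choice of $g$ it equals $g^\sharp$.
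\end{proof}

\begin{lemma}\label{properties}
The variety $\U$ is locally nilpotent and soluble of length at most three, and its members satisfy $I_{p+1}=0$.
\end{lemma}
\begin{proof}
The algebra $N$ contains $[L,L]$, and it is metabelian and nilpotent of class at most $p$. This gives the last two assertions. Let $g$ be multihomogeneous of degree at least $2p$ in $x_i$, and evaluate $g^\sharp$ at elements of $\{a\}\cup N$. The value is zero if more than $p$ arguments lie in $N$. Otherwise at least $p$ of the variables $x_{ij}$ take the value $a$, and the value is a multiple of $p!$. Thus $g$ is an identity of $\U$, and a $k$-generator algebra in $\U$ has class at most $k(2p-1)$.
\end{proof}

\section{Hereditarily finitely based ambient varieties}\label{sec:ambient}
\subsection{Structural identities}
Fix integers $c\ge p$ and $r\ge0$, and a polynomial $w$ in the ideal $I_{p+1}$ of the free Lie algebra. Let $\W(c,r,w)$ be defined by the two identities
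\begin{equation}\label{W}
\bigl[[x_1,x_1'],\ldots,[x_{c+1},x_{c+1}']\bigr]=0,\qquad b_r=w.
\end{equation}
Let $F$ be its relatively free algebra on $x_1,x_2,\ldots$, and write $I_j=I_j(F)$. The first identity says that $I_{c+1}=0$.

The space $M=I_1/I_2$ is a module over $S=K[t_1,t_2,\ldots]$, where $t_i$ acts by $m\mapsto[m,x_i]$. It is generated by the classes of the $[x_i,x_k]$. The left-normed bracket induces a surjection
\[
\pi_j:M^{\otimes j}\longrightarrow I_j/I_{j+1}.
\]
Let $\Phi$ be the monoid of strictly increasing maps $\mathbb N\to\mathbb N$. It acts on $F$, $M$ and $S$ by reindexing the variables.

\begin{lemma}\label{bounded}
For $j\ge p$, the space $I_j/I_{j+1}$ is spanned by the brackets $[m_1,\ldots,m_j]$ in which each $m_l$ is a left-normed monomial of length between $2$ and $r+1$.
\end{lemma}
\begin{proof}
If $m_1$ has length at least $r+2$, the second identity in \eqref{W} puts the bracket in $I_{j+1}$. For any $l$, the Jacobi identity rewrites the bracket as a combination of left-normed brackets in $m_1,\ldots,m_j$ that begin with $m_l$. The same conclusion therefore holds if $m_l$ has length at least $r+2$.
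\end{proof}

\subsection{Substitution operators below the characteristic}
Let $1\le j<p$. Put $B=S^{\otimes j}$, and let $B_0$ be its subring of invariants under permutations of the factors. For $s\in S$, write $s^{(l)}$ for its copy in the $l$th factor. The space $M^{\otimes j}$ is a $B$-module.

\begin{lemma}\label{operators}
Let $J$ be a fully invariant ideal of $F$, and let $Q$ be the inverse image under $\pi_j$ of $(J\cap I_j+I_{j+1})/I_{j+1}$. Then $Q$ is a $\Phi$-stable $B_0$-submodule of $M^{\otimes j}$.
\end{lemma}
\begin{proof}
If $\theta$ is an endomorphism of $F$, then $Q$ is stable under the $j$th tensor power of the map that $\theta$ induces on $M$. This covers $\Phi$. Let $s=\sum\alpha\,t_{k_1}\cdots t_{k_d}\in S$ have zero constant term, and define
\[
\theta(x_i)=x_i+\sum\alpha\,[x_i,x_{k_1},\ldots,x_{k_d}]\qquad(i\ge1).
\]
Since $\theta(x_i)\equiv x_i$ modulo $I_1$, the induced map on $M$ is $S$-linear. The identity
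\[
[x_i,x_k,x_l]-[x_l,x_k,x_i]=[x_i,x_l,x_k]
\]
shows that it multiplies each generator $[x_i,x_l]$ by $1+s$. Hence $Q$ is stable under $(1+s)^{\otimes j}$.

The expression $(1+\alpha s)^{\otimes j}$ has degree at most $j<p$ in $\alpha$. Interpolation over $\alpha\in\Fp$ shows that $Q$ is stable under $s^{\otimes j}$. After rescaling, $Q$ is thus stable under $s^{\otimes j}$ for every $s\in S$. By polarization these tensors span $B_0$, because $j!$ is invertible.
\end{proof}

\begin{lemma}\label{generation}
As a $B_0$-module, $B$ is generated by the monomials of degree less than $j$ in each tensor factor.
\end{lemma}
\begin{proof}
Fix $l$, and put $s=\alpha_1t_{k_1}+\cdots+\alpha_jt_{k_j}$ with indeterminates $\alpha_i$. Expand the equality $\prod_{i=1}^j(s^{(l)}-s^{(i)})=0$ in powers of $s^{(l)}$, and take the coefficient of $\alpha_1\cdots\alpha_j$. This expresses $j!\,t_{k_1}^{(l)}\cdots t_{k_j}^{(l)}$ as a $B_0$-combination of monomials of smaller degree. Now use induction on the total degree.
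\end{proof}

\subsection{The ascending chain condition}
We use Higman's lemma \cite{Higman} in the following form. If an alphabet is well-quasi-ordered, then so are the finite words over it, where $a_1\cdots a_m\le a_1'\cdots a_n'$ means that $a_i\le a'_{\varphi(i)}$ for all $i$ and some strictly increasing $\varphi$. The next lemma is essentially Cohen's argument \cite{Cohen}.

\begin{lemma}\label{acc}
Let $j\ge0$ and $B=S^{\otimes j}$. Let $D$ be the free $B$-module on symbols $e_{\kappa,\tau}$, where $\kappa$ runs over a finite set and $\tau\in\mathbb N^{n(\kappa)}$. Let $\Phi$ act on $B$ and on the entries of $\tau$. Then $D$ satisfies the ascending chain condition on $\Phi$-stable submodules.
\end{lemma}
\begin{proof}
Order the variables $t_i^{(l)}$ lexicographically by $(i,l)$. Compare two terms $e_{\kappa,\tau}\mu$, with $\mu$ a monomial, first by $\kappa$ and then lexicographically by $\tau$. If these agree, compare the exponents of the largest variable at which the monomials differ. This is a well-order, preserved by $\Phi$ and by multiplication by monomials. Call the largest term of a nonzero element its head.

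Encode a term by $\kappa$ and by a word whose length is the largest index occurring in the term. The $i$th letter records the exponents of $t_i^{(1)},\ldots,t_i^{(j)}$ and the set $\{k:\tau_k=i\}$. Compare letters componentwise in the exponents and by equality in the sets. By Dickson's lemma the alphabet is well-quasi-ordered. If two terms have the same $\kappa$ and their words satisfy Higman's relation, then the second term is a monomial multiple of a $\Phi$-image of the first.

Suppose that $Q_1\subsetneq Q_2\subsetneq\cdots$ are stable submodules. Choose $v_n\in Q_{n+1}\setminus Q_n$ with least possible head. By Higman's lemma there are $n<n'$ such that a monomial multiple of a $\Phi$-image of $v_n$ has the same head as $v_{n'}$. This element lies in $Q_{n'}$. Subtracting a scalar multiple of it from $v_{n'}$ contradicts the choice of $v_{n'}$.
\end{proof}

\subsection{The Specht property}
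\begin{theorem}\label{specht}
Every variety $\W(c,r,w)$ is Specht.
\end{theorem}
\begin{proof}
Take an ascending chain of fully invariant ideals of $F$. It suffices to show that the induced chains in $F/I_1$ and in the finitely many factors $I_j/I_{j+1}$ stabilize. In $F/I_1$ each induced subspace is zero or the whole space.

Let $j\ge p$. Label each bracket in Lemma~\ref{bounded} by the tuple $\kappa$ of lengths of the $m_l$ and the tuple $\tau$ of indices of its variables. This exhibits $I_j/I_{j+1}$ as a $\Phi$-equivariant image of a space $D$ as in Lemma~\ref{acc}, with $B=K$. The chain therefore stabilizes.

Let $j<p$. By Lemma~\ref{generation}, the $B_0$-module $M^{\otimes j}$ is generated by tensors of left-normed monomials of length at most $j+1$. Label them in the same way. Then $M^{\otimes j}$ is a $\Phi$-equivariant image of the free $B_0$-module $D_0$ on the labels. By Lemma~\ref{operators}, our chain pulls back to a chain of $\Phi$-stable $B_0$-submodules $Q$ of $D_0$. Let $D\supseteq D_0$ be the free $B$-module on the same labels. The submodules $BQ$ stabilize by Lemma~\ref{acc}. Averaging coefficients over the symmetric group $S_j$ is a $B_0$-linear retraction $D\to D_0$ that maps $BQ$ onto $Q$. So the submodules $Q$ stabilize too.

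Each subvariety is thus defined by \eqref{W} and finitely many further identities.
\end{proof}

\section{Proper subvarieties}\label{sec:cofinal}
\begin{proposition}\label{cofinal}
Every proper subvariety $\mathcal X$ of $\U$ satisfies $b_r=0$ for some $r\ge0$.
\end{proposition}
\begin{proof}
By Lemma~\ref{linear}, some multilinear identity of $\mathcal X$ fails in $L$. The algebra $L$ is spanned by $a$ and by brackets of elements of $U$. Substituting brackets of new variables, we obtain a multilinear identity $g(z_1,\ldots,z_k;y_1,\ldots,y_r)$ of $\mathcal X$ with
\[
g(u_1,\ldots,u_k;a,\ldots,a)\ne0\quad\text{in }L
\]
for some $u_i\in U$. If $k=0$, then $g$ has degree one and $\mathcal X$ is trivial. So assume $1\le k\le p$. By the last assertion of Lemma~\ref{algebra} we may take $u_i=\xi_i$.

Put $g_1=[g,z_{k+1},\ldots,z_p]$. In $\widetilde L$ we have
\[
g_1(\xi_1,\ldots,\xi_p;a,\ldots,a)=\sum_{i=1}^p\alpha_i\omega_i,
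\qquad \omega_i=\Bigl(\prod_{l\le p,\ l\ne i}\xi_l\Bigr)d\xi_i,
\]
with $\alpha_i\in K$. These coefficients are not all equal. If $k=1$, the value is a nonzero multiple of $\omega_1-\omega_2$. If $1<k<p$, the value is nonzero and $\alpha_p=0$. If $k=p$, equal coefficients would give a multiple of $d(\xi_1\cdots\xi_p)$, and the value would vanish in $L$.

Renumber the $z_i$ so that $\alpha_1\ne\alpha_2$. Subtract from $g_1$ the polynomial obtained by interchanging $z_1$ and $z_2$, and divide by $\alpha_1-\alpha_2$. The result $g_2$ is an identity of $\mathcal X$, and its value at the same arguments is $\omega_1-\omega_2=[\xi_1,\ldots,\xi_p]$. By Lemma~\ref{algebra}, the polynomials
\[
g_2(z_1,\ldots,z_p;y_1,\ldots,y_r)\quad\text{and}\quad
\bigl[[z_1,y_1,\ldots,y_r],z_2,\ldots,z_p\bigr]
\]
agree whenever all $z_i\in U$ and all $y_l=a$.

They therefore agree for all $z_i\in N$ and $y_l\in L$. Indeed, the $z_i$ already contribute degree at least $p$, so only their components in $U$, and the components of the $y_l$ in $Ka$, affect the values. Substitute $z_i=[x_i,x_i']$. The difference becomes a multilinear identity of $L$, and hence of $\U$. Thus $b_r=0$ holds in $\mathcal X$.
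\end{proof}

\section{Non-finite basability}\label{sec:nonfinite}
Let $\Id_n$ be the space of multilinear identities of $L$ in $x_1,\ldots,x_n$. The symmetric group $S_n$ acts on it by permuting the variables.

\begin{lemma}\label{criterion}
An $S_n$-invariant linear functional on $\Id_n$ vanishes on every element that follows from identities of $\U$ of degree less than $n$.
\end{lemma}
\begin{proof}
The consequences of a polynomial are spanned by its substitution instances, bracketed with further variables. Write the substituted polynomials as combinations of left-normed monomials, and take the component that is multilinear in $x_1,\ldots,x_n$. By the expansion rule and Lemma~\ref{linear}, the element in question is a combination of multilinear polynomials
\[
[h(m_1,\ldots,m_d),x_{i_1},\ldots,x_{i_s}],\qquad h\in\Id_d,\quad d<n,
\]
where the $m_l$ are left-normed monomials. Bracketing with a variable is a derivation, so we may assume $s=0$. Since $d<n$, some $m_l$ then begins with a bracket $[x_i,x_k]$. The polynomial $h(m_1,\ldots,m_d)$ lies in $\Id_n$ and changes sign under the transposition $(i\ k)$. As $p$ is odd, an invariant functional vanishes on it.
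\end{proof}

We now define such a functional. For $f\in\Id_n$, the value $f(a+\xi_1,\ldots,a+\xi_n)$, computed in $\widetilde L$, lies in $Z$. Each of its terms involves each index at most once, and $d$ preserves multidegrees. Hence
\[
f(a+\xi_1,\ldots,a+\xi_n)=dG_f
\]
for a unique combination $G_f$ of squarefree monomials of degree $p$ in $\xi_1,\ldots,\xi_n$. Put
\begin{equation}\label{functional}
\phi_n(f)=G_f(1,\ldots,1).
\end{equation}
Permuting the variables of $f$ permutes those of $G_f$, so $\phi_n$ is invariant. It remains to show that $\phi_n\ne0$.

Call $m_1,\ldots,m_p$ \emph{disjoint differences} if $m_l=\xi_{i_l}-\xi_{k_l}$ with $2p$ distinct indices in $\{1,\ldots,n\}$. Let $E$ be the span of the forms $m_2\cdots m_p\,dm_1$, taken over all disjoint differences. Let $E_0\subseteq E$ be the span of the corresponding brackets $[m_1,\ldots,m_p]$, given by \eqref{leftnormed}. Define the contraction $\iota:\Omega_p\to P_p$ by $\iota(g\,d\xi_i)=g\xi_i$.

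\begin{lemma}\label{straighten}
We have $E\cap\ker\iota=E_0$.
\end{lemma}
\begin{proof}
Clearly $\iota(E_0)=0$. For the converse we use the classical straightening for two-row Specht modules; compare \cite[Section 8]{James}. Modulo $E_0$, the form $m_2\cdots m_p\,dm_1$ is symmetric in $m_1,\ldots,m_p$. Draw each difference $\xi_k-\xi_i$, $i<k$, as an arc from $i$ to $k$. The resulting diagrams of $p$ arcs with distinct endpoints span $E/E_0$.

If a point $l$ with $i<l<k$ is not an endpoint, we can apply
\[
\xi_k-\xi_i=(\xi_k-\xi_l)+(\xi_l-\xi_i).
\]
If two arcs cross, with endpoints $i<i'<k<k'$, we can apply
\[
(\xi_k-\xi_i)(\xi_{k'}-\xi_{i'})
=(\xi_{i'}-\xi_i)(\xi_{k'}-\xi_k)+(\xi_{k'}-\xi_i)(\xi_k-\xi_{i'}).
\]
The second relation is valid in $E/E_0$ because $p\ge3$, so that the differential can be placed on a third arc. Each relation replaces a diagram by two diagrams with a smaller product of arc lengths, as one sees by putting $\xi_i=i$.

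Consequently $E/E_0$ is spanned by the diagrams that have no crossing and no unused point under an arc. Such a diagram is determined by its set of right endpoints: reading from left to right, each right endpoint is joined to the nearest point on its left that has not yet been joined. Its image under $\iota$ is $m_1\cdots m_p$. In the lexicographic order with $\xi_1<\xi_2<\cdots$, the leading monomial of this image is the product of the $\xi_k$ over the right endpoints $k$. The images are therefore linearly independent, and $\iota$ is injective on $E/E_0$.
\end{proof}

\begin{lemma}\label{exact}
Let $G$ be the elementary symmetric polynomial of degree $p$ in $\xi_1,\ldots,\xi_{2p-1}$. If $n\ge3p-1$, then $dG\in E_0$.
\end{lemma}
\begin{proof}
Put $\eta_l=\xi_{2p-1+l}$ for $1\le l\le p$. Consider the element
\[
\sum(\xi_{s_2}-\eta_2)\cdots(\xi_{s_p}-\eta_p)\,d(\xi_{s_1}-\eta_1)\in E,
\]
where the sum runs over all sequences of distinct indices $s_1,\ldots,s_p\le2p-1$. Expand it, and fix a term that takes $\eta_l$ in exactly $q\ge1$ positions. The indices $s_l$ in those positions can be chosen in
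\[
(p-1+q)(p-2+q)\cdots p
\]
ways, so the term has coefficient zero. The terms with $q=0$ add up to $(p-1)!\,dG=-dG$. Thus $dG\in E$. By Euler's formula $\iota(dG)=pG=0$, and Lemma~\ref{straighten} applies.
\end{proof}

\begin{theorem}\label{nonfinite}
For every $n\ge3p-1$, some multilinear identity of $\U$ of degree $n$ does not follow from the identities of $\U$ of smaller degree. In particular, $\U$ is not finitely based.
\end{theorem}
\begin{proof}
Given disjoint differences $m_l=\xi_{i_l}-\xi_{k_l}$, consider the multilinear polynomial
\begin{equation}\label{lift}
\bigl[[x_{i_1},x_{k_1},x_{s_1},\ldots,x_{s_{n-2p}}],[x_{i_2},x_{k_2}],\ldots,[x_{i_p},x_{k_p}]\bigr],
\end{equation}
where $s_1,\ldots,s_{n-2p}$ are the unused indices. At $x_i=a+\xi_i$, its $l$th entry lies in $\widetilde N$ and has component $m_l$ in $U$. Its value is therefore $[m_1,\ldots,m_p]$. By Lemma~\ref{exact}, some linear combination $f$ of the polynomials \eqref{lift} satisfies
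\begin{equation}\label{value}
f(a+\xi_1,\ldots,a+\xi_n)=dG\quad\text{in }\widetilde L.
\end{equation}

We check that $f\in\Id_n$. It suffices to evaluate $f$ at $a$ and at homogeneous elements of $\widetilde N$. Each of the $p$ entries of \eqref{lift} needs an argument from $\widetilde N$. So the value is zero unless the variables indexed by some $p$-element set $T$ take values $u_i\in U$, and all the others take the value $a$. When $u_i=\xi_i$, the value is the component of \eqref{value} of multidegree $T$, which is a scalar multiple of $d\prod_{i\in T}\xi_i$. By Lemma~\ref{algebra}, the value for arbitrary $u_i$ is the same multiple of $d\prod_{i\in T}u_i$. It thus lies in $Z$, as required.

Finally, $G_f=G$, and so
\[
\phi_n(f)=\binom{2p-1}{p}=1\quad\text{in }K.
\]
By Lemma~\ref{criterion}, $f$ does not follow from identities of $\U$ of smaller degree.
\end{proof}

\section{A family with Specht intersections}\label{sec:family}
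Let $\overline K$ be an algebraic closure of $K$. Let $\n$ be the Lie algebra over $\overline K$ with basis $e_k,f_k$ $(0\le k<p)$ and $h_k$ $(1\le k\le p)$, and with
\begin{equation}\label{loop}
[e_k,f_l]=h_{k+l+1},\qquad [h_k,e_l]=2e_{k+l},\qquad [h_k,f_l]=-2f_{k+l}.
\end{equation}
Brackets not determined by these formulas are zero, as are symbols whose index is out of range. This is a truncation of the subalgebra of $\mathfrak{sl}_2\otimes\overline K[s]$ spanned by $e_k=e\otimes s^k$, $f_k=f\otimes s^{k+1}$ and $h_k=h\otimes s^k$.

Give $e_k,f_k,h_k$ the \emph{roots} $(k+1,k)$, $(k,k+1)$, $(k,k)$, respectively. This grades $\n$ by $\mathbb Z^2$, and both coordinates of every root are at most $p$. The algebra $\n$ is generated by $e_0$ and $f_0$, it has class $2p$, and the last nonzero term of its lower central series is spanned by $h_p$.

For $\lambda\in\overline K\setminus\Fp$, define the \emph{weight} of the root $(i,k)$ to be $i+k\lambda$. Put $\g_\lambda=\overline Ka\oplus\n$, where $z\mapsto[z,a]$ multiplies each basis vector of $\n$ by its weight. Then $\g_\lambda$ has dimension $3p+1$ over $\overline K$, and $h_p$ is central in it. Let $\V_\lambda$ be the variety of Lie algebras over $K$ generated by $\g_\lambda$. Its members satisfy $I_{2p+1}=0$.

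\begin{proposition}\label{nonspecht}
The variety $\V_\lambda$ is not Specht.
\end{proposition}
\begin{proof}
For each $d$, the vectors $e_0+\lambda^df_0$ and $e_0+\lambda^{d+1}f_0$ span the same space as $e_0,f_0$. We can therefore choose $d_1,\ldots,d_{2p}\in\{d,d+1\}$ such that
\[
[e_0+\lambda^{d_1}f_0,\ldots,e_0+\lambda^{d_{2p}}f_0]=\gamma_dh_p,\qquad \gamma_d\ne0.
\]
Put $n_d=\sum_l d_l$ and, with distinct variables,
\[
g_d=[m_1,\ldots,m_{2p}],\qquad m_l=[x,x',y_{l1},\ldots,y_{ld_l}].
\]
The same $x,x'$ occur in every entry, as in the identities of \cite{VL,D74}. The integers $n_2,n_4,n_6,\ldots$ increase strictly.

Since $\overline K$ is infinite, a polynomial is an identity of $\g_\lambda$ exactly when it vanishes at generic elements, that is, at elements whose coordinates are independent indeterminates. Substitute arbitrary Lie polynomials in generic elements for the variables of $g_d$. The result is
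\begin{equation}\label{frobenius}
\gamma_d\,(\mu\nu)^p\,\ell_1\cdots\ell_{n_d}\,h_p.
\end{equation}
Here $\mu,\nu$ are the coefficients of $e_0,f_0$ in the value of $[x,x']$. The $\ell_i$ are the coefficients of $a$ in the values of the $y$-variables, and they are linear forms.

The value \eqref{frobenius} is central. Hence every consequence of $g_d$ takes a value in which each monomial has at most $n_d$ indeterminates with exponent prime to $p$. At distinct generic elements, $g_d$ itself has a nonzero value in which every monomial has exactly $n_d$ such indeterminates. So, modulo the identities of $\V_\lambda$, no member of the sequence $g_2,g_4,g_6,\ldots$ follows from the preceding ones. The subvariety defined by the whole sequence has no finite basis.
\end{proof}

The group $\Gamma=\mathrm{PGL}_2(\Fp)$ acts on $\overline K\setminus\Fp$ by fractional linear maps. Call $\lambda$ and $\lambda'$ \emph{equivalent} if $\Gamma\lambda'$ contains a conjugate of $\lambda$ over $K$. The equivalence classes are finite. We next construct identities of $\V_\lambda$ that detect the class of $\lambda$.

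Let $R=K\langle Y_0,Y_1,Y_2,Y_3\rangle$ be the free associative algebra, and let $\sigma$ be its automorphism that interchanges $Y_1$ and $Y_2$. For a monomial $q=Y_{i_1}\cdots Y_{i_d}$ put
\[
T_q(z_1,z_2,z_3;y_1,\ldots,y_d)=[z_1A_1,z_2A_2,z_3A_3]A_0.
\]
Here $A_l$ is the product of the right operators $z\mapsto[z,y_k]$ with $i_k=l$, taken in increasing order of $k$. Extend this definition linearly to homogeneous $q\in R$. Then $T_q$ is multilinear, and
\begin{equation}\label{swap}
T_{q+\sigma(q)}(z_1,z_2,z_3;\mathbf y)=T_q(z_1,z_2,z_3;\mathbf y)-T_q(z_2,z_1,z_3;\mathbf y).
\end{equation}

Let $\Sigma_\lambda$ be the finite set of quadruples $(\alpha_0,\alpha_1,\alpha_2,\alpha_3)$ of weights of roots for which
\[
\alpha_0\ne\alpha_1+\alpha_2+\alpha_3,\qquad\text{or}\qquad
\alpha_2\ne0\ \text{ and }\ \alpha_1/\alpha_2\in\Gamma\lambda.
\]
Let $\mathfrak a_\lambda$ be the span of the homogeneous elements of $R$ that vanish on $\Sigma_\lambda$. It is a two-sided ideal, and it contains all commutators of $R$.

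\begin{lemma}\label{test}
If $q\in\mathfrak a_\lambda^{2p}$ is homogeneous, then $T_{q+\sigma(q)}$ vanishes whenever $z_1,z_2,z_3\in\n$ and all $y_k\in\g_\lambda$.
\end{lemma}
\begin{proof}
We may assume that $q=q_1\cdots q_{2p}$ with homogeneous $q_i\in\mathfrak a_\lambda$, and that all arguments are basis vectors. By \eqref{swap}, it suffices to show that $T_q$ vanishes when $z_1\ne z_2$. The factorization of $q$ divides the $y_k$ into $2p$ consecutive blocks. If every block contains an element of $\n$, the value is zero because $\n$ has class $2p$. So assume that all variables of the $i$th block take the value $a$.

Expand the other factors of $q$ into monomials, and fix one term of this expansion. For $l=1,2,3$, let $v_l$ be the vector on which the operators of the $i$th block begin to act in $z_lA_l$. Let $v_0$ be the vector on which they begin to act in $A_0$, computed with the $i$th block omitted from $A_1,A_2,A_3$. Each $v_l$ is a multiple of a basis vector. If one of them is zero, the term vanishes. Otherwise let $\rho_l$ be their roots and $\alpha_l$ their weights. The $i$th block then contributes the scalar factor $q_i(\alpha_0,\alpha_1,\alpha_2,\alpha_3)$. It remains to show that this quadruple lies in $\Sigma_\lambda$.

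Suppose that $\alpha_0=\alpha_1+\alpha_2+\alpha_3$. We have $\rho_0=\rho_1+\rho_2+\rho_3+\epsilon$, where $\epsilon$ is the sum of the roots of those $y_k\in\n$ that are applied in passing from $v_1,v_2,v_3$ to $v_0$. The weight of $\epsilon$ is zero and $\lambda\notin\Fp$, so each coordinate of $\epsilon$ is $0$ or $p$. If its second coordinate were $p$, then $\rho_1$ and $\rho_2$ would have second coordinate zero. Both would equal $(1,0)$, which forces $z_1=z_2=e_0$. In the same way, first coordinate $p$ would force $z_1=z_2=f_0$. Hence $\epsilon=0$, and $v_0$ is a multiple of $[v_1,v_2,v_3]$.

In particular, $[v_1,v_2]$ is not a multiple of $h_p$. In the three cases of \eqref{loop}, the determinant of the two roots is $k+l+1$, $-k$ and $k$, respectively. It is prime to $p$ whenever the bracket is not a multiple of $h_p$. Thus $\rho_1$ and $\rho_2$ are independent modulo $p$. It follows that $\alpha_2\ne0$ and $\alpha_1/\alpha_2\in\Gamma\lambda$.
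\end{proof}

\begin{proposition}\label{intersection}
If $\lambda$ and $\lambda'$ are not equivalent, then $\V_\lambda\cap\V_{\lambda'}$ is Specht.
\end{proposition}
\begin{proof}
Let $F$ be the relatively free algebra of countable rank of the intersection. Let $J\subseteq R$ be the span of the homogeneous elements $q$ such that
\[
T_q([x_1,x_1'],[x_2,x_2'],[x_3,x_3'];y_1,\ldots,y_d)\in I_4(F),
\]
where the variables are distinct free generators. Modulo $I_4(F)$, the operators within each $A_l$ commute. Up to renaming the $y_k$, multiplication of $q$ by $Y_l$ on either side therefore has a simple effect. For $l\ge1$ it replaces $z_l$ by $[z_l,y]$, and for $l=0$ it brackets the whole polynomial with $y$. Hence $J$ is a two-sided ideal. By the Jacobi identity it contains $H=Y_0-Y_1-Y_2-Y_3$.

Let $q,q'\in\mathfrak a_\lambda^{2p}$ be homogeneous. Lemma~\ref{test} applies to $q$, $q'$ and $qq'$, and gives
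\[
qq'\equiv\sigma(q)\sigma(q')=\sigma(qq')\equiv-qq'\pmod J.
\]
As $p$ is odd, $\mathfrak a_\lambda^{4p}\subseteq J$. Likewise $\mathfrak a_{\lambda'}^{4p}\subseteq J$.

Put $\mathfrak b=\mathfrak a_\lambda+\mathfrak a_{\lambda'}+(H)$. This ideal contains all commutators of $R$, so it is the inverse image of a homogeneous ideal of $K[Y_0,Y_1,Y_2,Y_3]$. Every zero of $\mathfrak a_\lambda$ in $\mathbb P^3(\overline K)$ is conjugate over $K$ to a point represented by a member of $\Sigma_\lambda$. If such a zero lies on the plane $H=0$, its ratio $Y_1/Y_2$ is equivalent to $\lambda$. The same holds for $\lambda'$. Therefore $\mathfrak b$ has no projective zero, and the Nullstellensatz gives $Y_1^d\in\mathfrak b$ for some $d$. With $r=8pd$ we obtain
\[
Y_1^r\in\mathfrak b^{8p}\subseteq\mathfrak a_\lambda^{4p}+\mathfrak a_{\lambda'}^{4p}+(H)\subseteq J.
\]

This says that $[[x_1,x_1',y_1,\ldots,y_r],[x_2,x_2'],[x_3,x_3']]\in I_4(F)$. Bracketing with $p-3$ further commutators gives $b_r\in I_{p+1}(F)$. Hence $\V_\lambda\cap\V_{\lambda'}$ lies in some $\W(2p,r,w)$, and Theorem~\ref{specht} applies.
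\end{proof}

\section{The main theorem}\label{sec:mainproof}
\begin{theorem}\label{main}
Let $K$ be any field of characteristic $p>2$.
\begin{enumerate}
\item The algebra $L_*=L\otimes C$ of Section~\ref{sec:construction} generates a limit variety $\U$ of Lie algebras over $K$. This variety is locally nilpotent and soluble of length at most three, and the derived algebra of each of its members has class at most $p$.
\item There are at least $\max(|K|,\aleph_0)$ limit varieties of Lie algebras over $K$ whose members have derived algebra of class at most $2p$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem~\ref{nonfinite}, $\U$ has no finite basis. By Lemma~\ref{properties} and Proposition~\ref{cofinal}, each proper subvariety of $\U$ lies in $\W(p,r,0)$ for some $r$. It is therefore finitely based, by Theorem~\ref{specht}. The remaining assertions of (1) are in Lemma~\ref{properties}.

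By Proposition~\ref{nonspecht}, each $\V_\lambda$ contains a limit variety. By Proposition~\ref{intersection}, no limit variety lies in both $\V_\lambda$ and $\V_{\lambda'}$ when $\lambda$ and $\lambda'$ are inequivalent. The equivalence classes in $\overline K\setminus\Fp$ are finite, so their number is $|\overline K|=\max(|K|,\aleph_0)$. This proves (2).
\end{proof}

\begin{remark}
The class $p$ in (1) cannot be lowered, since $\W(p,0,0)$ is Specht. The limit varieties in (2) are located inside the explicit varieties $\V_\lambda$, but we do not describe them individually. There are at most $|K|^{\aleph_0}$ varieties of Lie algebras over $K$, so the bound in (2) is exact whenever $|K|^{\aleph_0}=|K|$, for example when $K=\Fp((t))$.
\end{remark}

\end{document}
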